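\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{algorithm2e,framed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TN}[1]{\left\|#1\right\|_2}
\newcommand{\FN}[1]{\left\|#1\right\|_F}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{Proof}{\noindent{\em Proof:}}{\hspace*{\fill}$\diamond$\medskip}

\begin{document}

\title{Spectral-Norm Least Squares and Low-Rank Approximation\\ in Input-Sparsity Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rank-$k$ approximation of an $n\times d$ matrix $A$ that is nearly optimal in the Frobenius norm can be found with $O(1)$ operations per nonzero entry, plus $(n+d)\poly(k)$ further work. Whether the same is possible in the spectral norm is a long-standing question. Known algorithms either spend $k$ operations per nonzero entry or lose a factor that grows polynomially with the dimensions. We present a randomized algorithm that runs in $\tilde O(\nnz(A))+(n+d)\poly(k,\ln d)$ time and is within a factor $O(\sqrt k)$ of optimal on every input. More generally, with $\tilde O(t/\poly(\epsilon))$ operations per nonzero entry its error is at most $(1+\epsilon)\sigma_{k+1}(A)+7\sqrt{k/t}\,\rho$, where $\rho\le\sigma_{k+1}(A)$ is the largest norm of a row or column of the optimal residual. We give an analogous one-pass algorithm for least squares with many right-hand sides. Finally, we prove that the factor $\sqrt{k/t}$ is optimal, up to logarithms, among all adaptive algorithms that access $A$ through products with a limited number of sparse vectors.
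\end{abstract}

\section{Introduction}

Many computations in data analysis replace a large matrix by a projection of it onto a few directions. If the directions are the columns of a given matrix $A\in\R^{n\times d}$ and the data is $B\in\R^{n\times m}$, this is the least squares problem with $m$ right-hand sides,
\begin{equation}\label{eqn:ls}
\mathcal Z=\min_{X\in\R^{d\times m}}\TN{AX-B}.
\end{equation}
If the directions are also unknown, it is the low-rank approximation problem
\begin{equation}\label{eqn:lra}
\sigma_{k+1}(A)=\min_{\operatorname{rank}(\tilde A)\le k}\|A-\tilde A\|_2 .
\end{equation}
The first minimum is attained at $A^\dagger B$, and the second at the truncated Singular Value Decomposition (SVD) $A_k$.

Drineas, Mahoney, Muthukrishnan, and Sarl\'os~\cite{DMMS} showed that a least squares problem can be solved to relative error by solving a small random sketch of it. Clarkson and Woodruff~\cite{CW13} later made the leading cost of such algorithms proportional to the number of nonzero entries of the input. In this \emph{input-sparsity time} they solved both problems above with the Frobenius norm in place of the spectral norm.

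The Frobenius guarantee is weak on noisy data. If $A$ has many singular values near $\sigma_{k+1}(A)$, then the zero matrix can be nearly optimal in the Frobenius norm, even though $\sigma_k(A)\gg\sigma_{k+1}(A)$. The spectral norm does not have this defect. However, the methods that control it~\cite{RST09,HMT11,MM15} multiply $A$ by dense blocks of $k$ vectors, at a cost of $k\cdot\nnz(A)$ per product. Woodruff~\cite{Woo14} asked whether problem~(\ref{eqn:lra}) can be solved to within $1+\epsilon$ in $O(\nnz(A))+(n+d)\poly(k/\epsilon)$ time. To our knowledge, no approximation ratio independent of $n$ and $d$ was known in this time, even allowing logarithmic factors.

\subsection{Our results}

Let $\rho_k(A)$ be the largest Euclidean norm of a row or column of $A-A_k$. We always have $\rho_k(A)\le\sigma_{k+1}(A)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$, $1\le t\le k<\min\{n,d\}$, and $\epsilon\in(0,1)$. A randomized algorithm returns $Z\in\R^{n\times k}$ with orthonormal columns and $W\in\R^{k\times d}$ such that, with probability at least $.9$,
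\begin{equation}\label{eqn:main}
\TN{A-ZW}\le(1+\epsilon)\,\sigma_{k+1}(A)+7\sqrt{k/t}\;\rho_k(A).
\end{equation}
Its expected running time is
\[
O\left(t\cdot\nnz(A)\,\epsilon^{-6}\ln^3(d/\epsilon)\right)+(n+d)\poly(k/\epsilon,\ln d).
\]
\end{theorem}

No spectral gap is assumed, and the time does not depend on the condition number. Taking $t=1$ gives two consequences in input-sparsity time, up to logarithms and powers of $1/\epsilon$.

First, on \emph{every} matrix the error is at most $9\sqrt k\,\sigma_{k+1}(A)$. The ratio guaranteed by earlier input-sparsity algorithms can be as large as $\sqrt{d/\poly(k)}$.

Second, the error is $(1+O(\epsilon))\sigma_{k+1}(A)$ whenever $\rho_k(A)\le\epsilon\,\sigma_{k+1}(A)/\sqrt k$. Suppose, for instance, that $d\le n$, that the rows of $A-A_k$ have comparable norms, and that so do its columns. Then this condition allows the stable rank of $A-A_k$ to be of order $\epsilon^2d/k$. The earlier guarantees give relative error only when it is $\poly(k/\epsilon)$.

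For problem~(\ref{eqn:ls}), Theorem~\ref{thm:ls} gives an algorithm that reads $B$ once, takes $O(t\cdot\nnz(B))+(n+m)\poly(d)$ time, and has ratio $O(\sqrt{d/t})$.

The square root is not an artifact of our analysis. Theorem~\ref{thm:lower} considers algorithms that make $\ell$ adaptive products with an $n\times n$ matrix and its transpose, where $n$ is at least a fixed power of $\ell$ and the query vectors have $tn$ nonzero entries in total. It shows that every such algorithm has ratio
\[
\Omega\left(\sqrt{k/(t\ln\ell)}\right).
\]
Our algorithm is of this kind, so in this model the best ratio is $\sqrt{k/t}$ up to logarithmic factors. In particular, a constant ratio needs $t=\Omega(k/\ln\ell)$, and Woodruff's question has a negative answer in this model.

We now describe the algorithms. The analysis of~\cite{DMMS} rests on two properties of a sketch: it must be well conditioned on the subspace of interest, and it must keep the residual nearly orthogonal to that subspace. In the spectral norm, a small data-independent sketch fails the second property, because it folds many directions of the residual onto a few. We instead take a basis of the subspace itself, keep a random $t/(2k)$ fraction of its entries, and rescale. The result is sparse, it is correct in expectation, and its spectral norm is only $O(\sqrt{k/t})$. For least squares, this sketch suffices.

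For low-rank approximation the subspace is unknown, and we find it by a power method whose iterate is sparsified before every product. The difficulty is that the sparsification error is larger than the iterate, while the initial overlap with the singular vectors is only about $1/\sqrt d$. We therefore do not track angles. We replace orthogonalization by a ridge normalization and show that a lower bound on the overlap, in the positive semidefinite order, grows geometrically.

\subsection{Related work}

Four lines of work are closest to ours.
\begin{itemize}
\item
First, input-sparsity sketching and sampling give squared spectral error of the form $(1+\epsilon)\sigma_{k+1}^2(A)+\FN{A-A_k}^2/\poly(k/\epsilon)$~\cite{CEMMP15,CMM17}. Chenakkod and Derezi\'nski~\cite{CD26} recently combined sketching with the power method, using regularized spectral approximations of $A$. Li and Woodruff~\cite{LW20} treat the Schatten $p$-norms, with an additive cost that grows polynomially faster than $n+d$ when $p>2$. Woodruff and Yasuda~\cite{WY22} remove the factor $k$ from the leading cost when the singular vectors are sparse. The operator-norm regression algorithm of Kacham and Woodruff~\cite{KW21} has the target rank as a factor in its leading cost.
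\item
Second, the idea of sparsifying the iterates of a power method at random is not ours. It is the basis of fast randomized iteration~\cite{LW17}, of its subspace version~\cite{GWBW22}, and of the recent analysis of the sparsified power method in~\cite{HMWW26}. These works aim at dimensions too large to store a vector. Hardt and Price~\cite{HP14} analyze the power method under perturbations that are small compared with the spectral gap and the initial overlap. Achlioptas and McSherry~\cite{AM07} sparsify the matrix rather than the iterate.
\item
Third, we borrow several ingredients. Keeping a few random coordinates of each vector is a standard device in distributed mean estimation~\cite{KR18}, where it inflates the variance by the same factor $k/t$. Our normalization is the one that defines ridge leverage scores~\cite{CMM17}. We use the fact that the lower tail of a random covariance matrix can be controlled by fourth moments~\cite{Oli16}.
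\item
Fourth, lower bounds on the \emph{number} of matrix-vector products appear in~\cite{SAR18,BN23}. We use the same kind of conditioning on a Gaussian matrix. Our bound allows many products and charges for their density.
\end{itemize}

\subsection{Scope of our results}

We do not settle Woodruff's question for unrestricted algorithms. Theorem~\ref{thm:main} does not give ratio $1+\epsilon$ on all inputs, and Theorem~\ref{thm:lower} is a query lower bound. Algebraic methods fall outside its model, and they do beat the naive cost of thin matrix products when the matrix is dense or nearly so~\cite{Cop82,AV26}. We have not optimized the additive term or the powers of $1/\epsilon$, and we report no experiments.

\subsection{Outline}

Section~\ref{sxn:prelim} collects background and defines the sparsification. Section~\ref{sxn:struct} gives deterministic conditions under which a sketched power step makes progress. Sections~\ref{sxn:ls} and~\ref{sxn:lra} present the algorithms for least squares and low-rank approximation, and Section~\ref{sxn:lower} proves the lower bound. The Appendix contains three technical proofs.

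\section{Preliminaries}\label{sxn:prelim}

\subsection{Notation}

We write $M_{(j)}$ and $M^{(j)}$ for the $j$-th row and column of $M$, and $\nnz(M)$ for its number of nonzero entries. The singular values are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, the pseudoinverse is $M^\dagger$, and $P_M$ is the orthogonal projector onto the column space. The positive semidefinite order is $\preceq$. A Gaussian matrix has independent standard normal entries. Running times count exact arithmetic operations. As usual, a random sample has unit cost, and the SVD of an $n\times r$ matrix costs $O(nr^2)$.

\subsection{Linear algebra and probability background}

We will use three standard facts.
\begin{enumerate}
\item[(F1)] Let $H$ be fixed and let $\Omega$ be Gaussian with $r$ columns. For $u\ge0$, each of the inequalities
\[
\TN{H\Omega}\le(\sqrt r+u)\TN H+\FN H,\qquad
\FN{H\Omega}\le\sqrt r\FN H+u\TN H
\]
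holds with probability at least $1-e^{-u^2/2}$~\cite[Section 10]{HMT11}.
\item[(F2)] There is a random $S_0\in\R^{d\times O(k^2)}$, with one entry $\pm1$ in each row and zeros elsewhere, with the following property. For any fixed subspace of dimension $k+1$, with probability at least $.99$, all $x$ in it satisfy $\TN{S_0^Tx}\ge\TN x/2$~\cite{MM13,NN13}.
\item[(F3)] For a matrix $R$ with $d$ columns, the power method with a random start uses $O(\epsilon^{-1}\ln(d/\eta))$ products with $R$ and $R^T$ and returns a number in $[\TN R/(1+\epsilon),\TN R]$ with probability at least $1-\eta$~\cite{KW92}.
\end{enumerate}

\subsection{The random mask}

Given $k$, $t\in[1,k]$, $\epsilon\in(0,1/10]$, and $\delta\in(0,1/e]$, we set
\begin{equation}\label{eqn:params}
p=\frac t{2k},\qquad
r=\left\lceil500\,k\,\epsilon^{-4}\ln(k/\delta)\right\rceil,\qquad
\theta=\frac{\delta p^4\epsilon^8}{288\,kr}.
\end{equation}
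Let $Q$ and $Y$ be matrices with the same number of rows. Call row $j$ \emph{light} if $\|Q_{(j)}\|_2^2\le\theta$, and \emph{heavy} otherwise. The random matrix $\operatorname{mask}_Q(Y)$ agrees with $Y$ on the heavy rows. In the light rows, each entry is independently multiplied by $1/p$ with probability $p$ and set to zero otherwise. Thus $\E[\operatorname{mask}_Q(Y)]=Y$.

There are at most $\FN Q^2/\theta$ heavy rows. Hence, if $Y$ has $c$ columns and $M$ has $N$ rows, the product $M\cdot\operatorname{mask}_Q(Y)$ has expected cost
\begin{equation}\label{eqn:cost}
O\left(pc\cdot\nnz(M)+Nc\,(1+\FN Q^2/\theta)\right).
\end{equation}

The next lemma, proved in Section~\ref{sxn:pfmask}, bounds the error that the mask introduces. Its main term depends on the column norms of $F$ and not on $\FN F$.

\begin{lemma}\label{lem:mask}
Let $Y$ be a fixed matrix with $c$ columns, let $\Delta=\operatorname{mask}_Q(Y)-Y$, and let $F$ be a fixed matrix whose columns have norm at most $\rho$. There is a random variable $\zeta\ge0$ with $\E[\zeta^2]\le3p^{-4}\sum_{j\ \mathrm{light}}\|Y_{(j)}\|_2^4$ such that
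\[
\TN{F\Delta}^2\le\frac{\rho^2}p\max_l\|Y^{(l)}\|_2^2+\zeta\TN F^2,\qquad
\FN{F\Delta}^2\le\frac{\rho^2}p\FN Y^2+\sqrt c\,\zeta\TN F^2 .
\]
\end{lemma}

\section{Sketched power steps}\label{sxn:struct}

Our low-rank algorithm repeats the following step, with $M$ alternately equal to $A$ and $A^T$. Given an iterate $Q$ and a parameter $\tau>0$, it draws a sparse matrix $S$ that depends on $Q$ and computes
\begin{equation}\label{eqn:step}
X=MS,\qquad Q'=X\left(X^TX+\tau^2I\right)^{-1/2}.
\end{equation}
The normalization flattens the singular values of $X$ that are far above $\tau$ and merely rescales those far below it. This section is deterministic.

\subsection{A structural result sufficient for spectral-norm approximation}

Write $M=U\Sigma V^T+E$, where $U\Sigma V^T$ is the SVD truncated at rank $k$, and put $\sigma=\sigma_{k+1}(A)=\TN E$. Then $U^TE=0$ and $EV=0$. Assume that $\tau\ge\sigma$ and $\epsilon\le1/10$. Let $J$ be the $k\times k$ diagonal matrix with $J_{ii}=1$ if $\sigma_i(A)\ge(1+2\epsilon)\tau$, and $J_{ii}=0$ otherwise. For $f>0$, we say that $Q$ is \emph{$f$-good for $V$} if
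\[
\TN Q\le1,\quad \TN{(I-VV^T)Q}\le\epsilon,\quad \FN{(I-VV^T)Q}^2\le k,\quad V^TQQ^TV\succeq fJ .
\]
Such a $Q$ has $\FN Q^2\le2k$. We require two things of the sketch:
\begin{align}
&V^TSS^TV\succeq(1-\epsilon)\,V^TQQ^TV;\label{eqn:c1}\\
&\TN{ES}\le\epsilon\tau\quad\text{and}\quad\FN{ES}\le\sqrt k\,\tau.\label{eqn:c2}
\end{align}
Condition~(\ref{eqn:c1}) is one-sided. It says that $S$ retains the overlap that $Q$ has with the leading singular vectors, however small that overlap is. Condition~(\ref{eqn:c2}) says that $S$ picks up little of the residual.

\begin{lemma}\label{lem:step}
If $Q$ is $f$-good for $V$ and $S$ satisfies~(\ref{eqn:c1}) and~(\ref{eqn:c2}), then $Q'$ is $f'$-good for $U$, where
\[
\frac1{f'}=1+\frac1{(1+2\epsilon)f}.
\]
\end{lemma}
\begin{Proof}
Clearly $\TN{Q'}\le1$. Put $H=\Sigma V^TS$, so that $X=UH+ES$. Then
\[
(I-UU^T)Q'=ES\left(X^TX+\tau^2I\right)^{-1/2},
\]
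and~(\ref{eqn:c2}) gives the second and third requirements.

For the fourth, let $\Lambda=(1+\epsilon^2)\tau^2$. Since $X^TX=H^TH+(ES)^TES$, we have $X^TX+\tau^2I\preceq H^TH+\Lambda I$. Inversion reverses the order, so
\[
U^TQ'Q'^TU=H\left(X^TX+\tau^2I\right)^{-1}H^T\succeq H\left(H^TH+\Lambda I\right)^{-1}H^T=I-\left(I+HH^T/\Lambda\right)^{-1}.
\]
By~(\ref{eqn:c1}) and the definition of $J$,
\[
HH^T\succeq(1-\epsilon)f\,\Sigma J\Sigma\succeq(1-\epsilon)(1+2\epsilon)^2\tau^2fJ\succeq(1+2\epsilon)\Lambda fJ,
\]
where we used $(1-\epsilon)(1+2\epsilon)\ge1+\epsilon^2$. Hence $U^TQ'Q'^TU\succeq I-(I+(1+2\epsilon)fJ)^{-1}=f'J$.
\end{Proof}

Once $f$ is of order $\epsilon$, one more product gives the desired subspace.

\begin{lemma}\label{lem:extract}
Suppose that $Q$ is $f$-good for $V$ with $(1-\epsilon)f\ge\epsilon$, and that $S$ satisfies~(\ref{eqn:c1}) and~(\ref{eqn:c2}). If $Z$ consists of the top $k$ left singular vectors of $X=MS$, then
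\[
\TN{(I-ZZ^T)M}\le(1+4\epsilon)\tau .
\]
\end{lemma}
\begin{Proof}
By~(\ref{eqn:c1}), $(V^TS)(V^TS)^T\succeq\epsilon J$. Therefore $C=(V^TS)^\dagger J$ satisfies $V^TSC=J$ and $\TN C\le\epsilon^{-1/2}$. It follows that $MVJ=U\Sigma J=(X-ES)C$. Since $X-ES$ has rank at most $k$, we have $\TN{(I-ZZ^T)X}=\sigma_{k+1}(X)\le\TN{ES}\le\epsilon\tau$. Thus
\[
\TN{(I-ZZ^T)MVJ}\le2\epsilon\tau\TN C\le2\sqrt\epsilon\,\tau .
\]
Also $\TN{M(I-VJV^T)}\le(1+2\epsilon)\tau$, by the definition of $J$ and because $\sigma\le\tau$. Since $VJV^T$ is an orthogonal projector, we may add the squares of these two bounds:
\[
\TN{(I-ZZ^T)M}^2\le4\epsilon\tau^2+(1+2\epsilon)^2\tau^2\le(1+4\epsilon)^2\tau^2 .
\]
\end{Proof}

\section{A randomized algorithm for least squares}\label{sxn:ls}

\subsection{The main algorithm and main theorem}

Algorithm~\ref{alg:ls} solves a sketched version of problem~(\ref{eqn:ls}). The sketch has exactly $d$ columns and is a masked basis for the column space of $A$. We assume that $A$ has rank $d$; otherwise we first discard dependent columns.

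\begin{algorithm}[h]
\begin{framed}
\textbf{Input:} $A\in\R^{n\times d}$, $B\in\R^{n\times m}$, $t\in[1,d]$, and $\epsilon\in(0,1/10]$.

\smallskip
\textbf{Output:} $\tilde X\in\R^{d\times m}$.
\begin{enumerate}
\item Set $p$ and $\theta$ by eqn.~(\ref{eqn:params}), with $k=d$ and $\delta=1/20$.
\item Compute an orthonormal basis $Z\in\R^{n\times d}$ for the column space of $A$.
\item Draw $T=\operatorname{mask}_Z(Z)$.
\item Return $\tilde X=(T^TA)^\dagger T^TB$.
\end{enumerate}
\end{framed}
\caption{Least squares in the spectral norm}\label{alg:ls}
\end{algorithm}

\begin{theorem}\label{thm:ls}
Let $\rho\le\mathcal Z$ be the largest norm of a row of $B-AA^\dagger B$. With probability at least $.9$, the output of Algorithm~\ref{alg:ls} satisfies
\[
\|A\tilde X-B\|_2\le(1+\epsilon)\mathcal Z+2\sqrt{d/t}\;\rho .
\]
The expected running time is $O(t\cdot\nnz(B))+(n+m)\poly(d/\epsilon)$.
\end{theorem}

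\subsection{The effect of masking a basis}

The following lemma allows the right-hand side to have an arbitrary low-rank part. We will need this extra generality in Section~\ref{sxn:lra}.

\begin{lemma}\label{lem:ls}
Let $Z\in\R^{n\times k}$ have orthonormal columns. Let $B=B_1+B_2$, where $B_1$ has rank at most $k$ and the rows of $B_2$ have norm at most $\rho$. Put $R=(I-ZZ^T)B$ and $T=\operatorname{mask}_Z(Z)$. With probability at least $1-2\delta$, the matrix $T^TZ$ is invertible and $W=(T^TZ)^{-1}T^TB$ satisfies
\[
\TN{ZW-B}\le\TN R+\epsilon\max\{\TN R,\TN{B_2}\}+1.03\,\rho/\sqrt p .
\]
\end{lemma}
\begin{Proof}
Let $\Delta=T-Z$. Let $Z'$ be an orthonormal basis for the sum of the column spaces of $Z$ and $B_1$; it has at most $2k$ columns. The rows of $\Delta$ are independent and centered, and $\E\|\Delta_{(j)}\|_2^2\le\theta/p$ for every $j$. Hence
\[
\E\FN{\Delta^TZ'}^2=\sum_j\E\|\Delta_{(j)}\|_2^2\,\|Z'_{(j)}\|_2^2\le2k\theta/p\le\delta\epsilon^2/16 .
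\]
Next, apply Lemma~\ref{lem:mask} with $Y=Z$ and $F=B_2^T$. Here $\E[\zeta^2]\le3p^{-4}k\theta\le\delta(\epsilon/4)^4$. By Markov's inequality, with probability at least $1-2\delta$,
\[
\TN{\Delta^TZ'}\le\epsilon/4\qquad\text{and}\qquad
\TN{\Delta^TB_2}\le\rho/\sqrt p+(\epsilon/4)\TN{B_2}.
\]
The first bound shows that $T^TZ=I+\Delta^TZ$ has an inverse of norm at most $1.03$. Since $Z^TR=0$, we have $W-Z^TB=(T^TZ)^{-1}\Delta^TR$. The columns of $R-B_2=B_1-ZZ^TB$ lie in the span of $Z'$, so
\[
\TN{\Delta^TR}\le\rho/\sqrt p+(\epsilon/4)\TN{B_2}+(\epsilon/4)\left(\TN R+\TN{B_2}\right).
\]
The lemma follows because $ZW-B=Z(W-Z^TB)-R$.
\end{Proof}

\subsection{Completing the proof of Theorem~\ref{thm:ls}}

Apply Lemma~\ref{lem:ls} with $B_1=ZZ^TB$ and $B_2=R$, noting that $\TN R=\mathcal Z$. When $T^TZ$ is invertible we have $A\tilde X=ZW$, and $1.03/\sqrt p\le2\sqrt{d/t}$. This proves the error bound. Since $pd=t/2$, eqn.~(\ref{eqn:cost}) shows that $T^TB$ has expected cost $O(t\cdot\nnz(B))+m\poly(d/\epsilon)$. All other steps take $O((n+m)d^2)$ time.

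\section{A randomized algorithm for low-rank approximation}\label{sxn:lra}

\subsection{The main algorithm}

Algorithm~\ref{alg:lra} runs the iteration~(\ref{eqn:step}) for each $\tau$ on a geometric grid and keeps the best subspace. It then computes the right factor as in Section~\ref{sxn:ls}. Before it is masked, the iterate is multiplied by a Gaussian matrix. This spreads each of its directions over all the columns and makes the columns of the sketch independent and identically distributed.

\begin{algorithm}[h]
\begin{framed}
\textbf{Input:} $A\in\R^{n\times d}$, $k$, $t\in[1,k]$, and $\epsilon\in(0,1/10]$.

\smallskip
\textbf{Output:} $Z\in\R^{n\times k}$ and $W\in\R^{k\times d}$.
\begin{enumerate}
\item Let $q$ be the least odd integer with $q\ge1+\epsilon^{-1}\ln(d/\epsilon^2)$. Let $\delta=1/(100q)$, and set $p,r,\theta$ by eqn.~(\ref{eqn:params}).
\item Draw $S_0$ as in (F2) and compute $\hat\sigma=\sigma_{k+1}(AS_0)$. If $\hat\sigma=0$, let $Z$ be the top $k$ left singular vectors of $AS_0$ and go to Step 5.
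\item \textbf{For} $\tau=(1+\epsilon)^j\hat\sigma/\sqrt d$, where $j=0,1,\ldots,\lceil\log_{1+\epsilon}(8\sqrt{kd})\rceil$:
\begin{itemize}
\item Set $Q_0=(\epsilon/\sqrt d)I_d$.
\item \textbf{For} $s=1,\ldots,q$, draw a Gaussian $\Omega_s$ with $r$ columns, let $M_s=A$ if $s$ is odd and $M_s=A^T$ otherwise, and compute
\[
S_s=\operatorname{mask}_{Q_{s-1}}\!\left(Q_{s-1}\Omega_s/\sqrt r\right),\qquad X_s=M_sS_s,
\]
\[
Q_s=X_s\left(X_s^TX_s+\tau^2I\right)^{-1/2}.
\]
\item Let $Z_\tau$ be the top $k$ left singular vectors of $X_q$.
\end{itemize}
\item Estimate each $\TN{(I-Z_\tau Z_\tau^T)A}$ by (F3), with total failure probability $.01$. Let $Z$ be the $Z_\tau$ with the smallest estimate.
\item Draw $T=\operatorname{mask}_Z(Z)$. Return $Z$ and $W=(T^TZ)^\dagger T^TA$.
\end{enumerate}
\end{framed}
\caption{Low-rank approximation in the spectral norm}\label{alg:lra}
\end{algorithm}

We use the notation of Section~\ref{sxn:struct} and put
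\[
\nu=\rho_k(A)/\sqrt p,\qquad \tau_*=(1+\epsilon)\sigma+2\nu .
\]
The next two lemmas concern a single step. In both, $Q$ is fixed, $Y=Q\Omega/\sqrt r$, and $S=\operatorname{mask}_Q(Y)$.

\subsection{Satisfying condition~(\ref{eqn:c1})}

\begin{lemma}\label{lem:c1}
For every $Q$ and every $V$ with $k$ columns, condition~(\ref{eqn:c1}) holds with probability at least $1-\delta$.
\end{lemma}
\begin{Proof}
Let $q_j=Q_{(j)}^T$ and $v_j=V_{(j)}^T$. The matrix $V^TSS^TV$ is the average of $r$ independent copies of $yy^T$, where
\begin{equation}\label{eqn:y}
y=\sum_j(1+\eta_j)\,(q_j^Tg)\,v_j .
\end{equation}
Here $g$ is a Gaussian vector and $\eta_j=0$ for heavy $j$. For light $j$, the $\eta_j$ are independent, equal to $1/p-1$ with probability $p$ and to $-1$ otherwise. Thus
\[
K:=\E[yy^T]=V^TQQ^TV+(1/p-1)\sum_{j\ \mathrm{light}}\TN{q_j}^2v_jv_j^T\succeq V^TQQ^TV .
\]
We may assume $K\ne0$. We work in the range of $K$, which contains $y$ almost surely, and put $\hat y=(K^\dagger)^{1/2}y$. Then $\E[\hat y\hat y^T]=I$. In Section~\ref{sxn:pfmoment} we show that
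\begin{equation}\label{eqn:moment}
\E\left[(\hat y\hat y^T)^2\right]\preceq60k\,I .
\end{equation}
Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, it follows that $\|\E\exp(-\alpha\hat y\hat y^T)\|_2\le\exp(-\alpha+30k\alpha^2)$ for $\alpha>0$. For independent symmetric matrices $H_l$ of order at most $k$, we have $\E\tr\exp(\sum_lH_l)\le k\prod_l\TN{\E\exp H_l}$~\cite{AW02}. Taking $\alpha=\epsilon/(60k)$, Markov's inequality gives
\[
\Pr\Big[\lambda_{\min}\Big(\sum_{l=1}^r\hat y_l\hat y_l^T\Big)\le(1-\epsilon)r\Big]
\le k\,e^{-\alpha\epsilon r+30k\alpha^2r}=k\,e^{-\epsilon^2r/(120k)}\le\delta .
\]
Outside this event, $V^TSS^TV\succeq(1-\epsilon)K$.
\end{Proof}

\subsection{Satisfying condition~(\ref{eqn:c2})}

\begin{lemma}\label{lem:c2}
If $Q$ is $f$-good for $V$ and $\tau\ge\tau_*$, then condition~(\ref{eqn:c2}) holds with probability at least $1-5\delta$.
\end{lemma}
\begin{Proof}
Since $E=E(I-VV^T)$, we have $\TN{EQ}\le\epsilon\sigma$ and $\FN{EQ}\le\sqrt k\,\sigma$. Let $u=\sqrt{2\ln(1/\delta)}$. By the choice of $r$, both $u/\sqrt r$ and $\sqrt{2k/r}$ are at most $.07\epsilon^2$. By (F1), each of the following holds with probability at least $1-\delta$:
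\[
\TN{EY}\le\epsilon\sigma+\tfrac12\epsilon^2\sigma,\qquad
\FN{EY}\le\sqrt k\,\sigma+\tfrac12\epsilon^2\sigma,\qquad
\FN Y\le1.5\sqrt k .
\]
Apply (F1) to each column of $Y$ with failure probability $\delta/r$. With probability at least $1-\delta$,
\[
\max_l\|Y^{(l)}\|_2^2\le\frac{4k+4\ln(1/\delta)+4\ln r}r\le\epsilon^2 ,
\]
where we used $\ln r\le\sqrt r\le\epsilon^2r/\sqrt{500}$.

Now apply Lemma~\ref{lem:mask} with $F=E$, conditionally on $\Omega$. The columns of $E$ have norm at most $\rho_k(A)$, whether $M$ is $A$ or $A^T$. Since $\E\|Y_{(j)}\|_2^4\le3\|Q_{(j)}\|_2^4$ and $\FN Q^2\le2k$, averaging over $\Omega$ gives
\[
\E[\zeta^2]\le18k\theta p^{-4}=\delta\epsilon^8/(16r).
\]
So $\zeta\le\epsilon^4/(4\sqrt r)$ with probability at least $1-\delta$. When all five events hold, $\Delta=S-Y$ satisfies
\[
\TN{E\Delta}\le\epsilon\nu+\tfrac12\epsilon^2\sigma,\qquad
\FN{E\Delta}\le1.5\sqrt k\,\nu+\tfrac12\epsilon^2\sigma .
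\]
Adding the bounds for $EY$ and $E\Delta$ gives $\TN{ES}\le\epsilon\tau_*$ and $\FN{ES}\le\sqrt k\,\tau_*$.
\end{Proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

We show that Algorithm~\ref{alg:lra} achieves~(\ref{eqn:main}) with $11\epsilon$ in place of $\epsilon$. Running it with $\epsilon/11$ then proves the theorem.

Apply (F2) to the span of the top $k+1$ right singular vectors of $A$. With probability at least $.99$ we get $\hat\sigma\ge\sigma/2$. We always have $\hat\sigma\le\TN{(A-A_k)S_0}\le\sqrt d\,\sigma$. If $\sigma=0$, then on the event of (F2) the matrices $AS_0$ and $A$ have the same column space, so Step 2 finds $Z$ with $(I-ZZ^T)A=0$.

Suppose now that $\sigma>0$. Since $\nu\le\sqrt{2k}\,\sigma$,
\[
\hat\sigma/\sqrt d\le\sigma\le\tau_*\le4\sqrt k\,\sigma\le8\sqrt k\,\hat\sigma .
\]
Hence some $\tau$ in Step 3 lies in $[\tau_*,(1+\epsilon)\tau_*]$. Consider the run with this $\tau$. The matrix $Q_0$ is $f_0$-good with $f_0=\epsilon^2/d$. Each step uses fresh randomness. So, by Lemmas~\ref{lem:step}, \ref{lem:c1}, and~\ref{lem:c2} and induction, with probability at least $1-6q\delta=.94$ every $S_s$ satisfies~(\ref{eqn:c1}) and~(\ref{eqn:c2}), and every $Q_s$ is $f_s$-good, where
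\[
\frac1{f_s}\le\frac{(1+2\epsilon)^{-s}}{f_0}+\sum_{i\ge0}(1+2\epsilon)^{-i}\le\frac d{\epsilon^2}e^{-\epsilon s}+1+\frac1{2\epsilon}.
\]
For $s=q-1$, the right-hand side is at most $2+1/(2\epsilon)\le.7/\epsilon$. Thus $(1-\epsilon)f_{q-1}\ge\epsilon$. Since $M_q=A$, Lemma~\ref{lem:extract} gives $\TN{(I-Z_\tau Z_\tau^T)A}\le(1+4\epsilon)\tau$.

Step 4 loses at most a factor $1+\epsilon$. Therefore $R=(I-ZZ^T)A$ satisfies
\[
\TN R\le(1+\epsilon)^2(1+4\epsilon)\tau_*\le(1+9\epsilon)\sigma+3.4\,\nu ,
\]
and this bound also holds when $\sigma=0$. Finally, apply Lemma~\ref{lem:ls} with $B_1=A_k$ and $B_2=A-A_k$. Since $\TN R\ge\sigma=\TN{B_2}$,
\[
\TN{A-ZW}\le(1+\epsilon)\TN R+1.03\,\nu\le(1+11\epsilon)\sigma+7\sqrt{k/t}\;\rho_k(A).
\]
The total failure probability is at most $.01+.06+.01+2\delta\le.1$.

It remains to bound the running time. For every $\tau$ and $s$ we have $\FN{Q_s}^2\le r$, whether or not the run succeeds. By~(\ref{eqn:cost}), each product $M_sS_s$ has expected cost $O(pr\cdot\nnz(A))+(n+d)\poly(k/\epsilon,\ln d)$, where $pr=O(t\epsilon^{-4}\ln(d/\epsilon))$. Forming $S_s$ and $Q_s$ takes $O((n+d)r^2)$ time. There are $O(\epsilon^{-1}\ln d)$ values of $\tau$, with $O(\epsilon^{-1}\ln(d/\epsilon))$ steps for each. Step 4 uses the same order of products with single vectors, each costing $O(\nnz(A)+nk+d)$. Steps 2 and 5 also fit within the stated bound.

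\section{A lower bound for sparse products}\label{sxn:lower}

\subsection{The model and the main theorem}

An \emph{$(\ell,t)$-algorithm} accesses $A\in\R^{n\times n}$ only through at most $\ell$ products $As$ or $A^Tw$. It chooses the vectors adaptively, and it may use randomness and unlimited computation. The vectors $s$ must have at most $tn$ nonzero entries in total. We place no restriction on the vectors $w$, which only strengthens the lower bound.

The two budgets correspond to the two terms of the running time. If all columns of $A$ have equally many nonzero entries, then computing the products $As$ directly costs $t\cdot\nnz(A)$, while storing the answers costs $n\ell$. For constant $\epsilon$ and $n\ge\poly(k)$, Algorithm~\ref{alg:lra} uses $\ell=\poly(k,\ln n)$ vectors, with $O(tn\ln^3n)$ nonzero entries in expectation.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds. For $\ell\ge k\ge2$, $t\ge1$, and $n\ge C\ell^8$, there is a distribution on $A\in\R^{n\times n}$ for which the output $Z\in\R^{n\times k}$ of any $(\ell,t)$-algorithm satisfies
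\[
\TN{(I-P_Z)A}\ge\frac1{160}\sqrt{\frac k{t\ln\ell}}\;\sigma_{k+1}(A)
\]
with probability at least $1-2e^{-n/32}$. In particular, the same lower bound holds for $\TN{A-ZW}$, for every $W$.
\end{theorem}

\subsection{A subspace that is far from all sparse sketches}

The hard instance is built on the following lemma, which is proved in Section~\ref{sxn:pfV}.

\begin{lemma}\label{lem:V}
For $\ell\ge k\ge2$ and $n\ge C\ell^8$, there is $V\in\R^{n\times k}$ with orthonormal columns such that every $S\in\R^{n\times\ell}$ satisfies
\[
\FN{P_SV}^2\le32\,\frac{\nnz(S)}n\ln\ell+4 .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $\gamma=40t\ln\ell/k$. If $\gamma>1/16$, the claimed ratio is less than one and there is nothing to prove. Assume that $\gamma\le1/16$. Take $V$ from Lemma~\ref{lem:V}, let $G$ be an $n\times n$ Gaussian matrix, and set
\[
A=G\Gamma,\qquad\Gamma=I+\sqrt k\,VV^T .
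\]
The matrix $A-G$ has rank at most $k$. So, by (F1), $\sigma_{k+1}(A)\le\TN G\le3\sqrt n$ with probability at least $1-e^{-n/2}$.

Fix the coins of the algorithm. Let $S$ and $L$ have as columns its queries $s$ and $w$, respectively. The answers are equivalent to the values of $G\Gamma S$ and $L^TG$. Each is a linear measurement of $G$ that is determined by the earlier answers. By induction on the queries, conditionally on all the answers, $G$ is distributed as
\[
\hat G+(I-P_L)\,G'\,(I-P_{\Gamma S}),
\]
where $\hat G$ is determined by the answers and $G'$ is an independent Gaussian matrix.

By Lemma~\ref{lem:V}, $\FN{P_SV}^2\le\gamma k$. Hence some column $v$ of $V$ has $\TN{P_Sv}^2\le\gamma$. Let $y=(I-P_{\Gamma S})\Gamma v$. We claim that
\begin{equation}\label{eqn:ybig}
\TN y\ge1/(4\sqrt\gamma).
\end{equation}
Indeed, $y=\Gamma(v-s)$ for some $s$ in the column space of $S$. If $v^Ts\le1/2$, then
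\[
\TN y\ge v^Ty=(1+\sqrt k)(1-v^Ts)\ge\sqrt k/2 ,
\]
which suffices because $\gamma\ge1/k$. If $v^Ts>1/2$, then $\TN s\ge1/(2\sqrt\gamma)$. In that case $\TN y\ge\TN{v-s}\ge1/(2\sqrt\gamma)-1$, which suffices because $\gamma\le1/16$.

Let $\Pi$ be the projector onto the orthogonal complement of the columns of $L$ and $Z$. Its rank is at least $n/2$. Conditionally on the answers, $\Pi Av$ is a fixed vector plus a centered Gaussian vector with covariance $\TN y^2\Pi$. Shifting a centered Gaussian vector can only decrease the probability that it lies in a given centered ball. Moreover, $\Pr[\chi^2_N\le N/2]\le e^{-N/16}$. Therefore, with probability at least $1-e^{-n/32}$,
\[
\TN{(I-P_Z)A}\ge\TN{\Pi Av}\ge\TN y\,\sqrt n/2\ge\sqrt n/(8\sqrt\gamma).
\]
Dividing by $3\sqrt n$ gives a ratio of at least $1/(24\sqrt\gamma)$, which proves the theorem.

\medskip
\noindent\textbf{Remark:} The matrix $V$ is fixed, so the algorithm may know it. Consider the least squares problem $\min_X\TN{VX-A^T}$. Its optimal value is at most $\TN G$, and any solution $\tilde X$ gives a rank-$k$ approximation $\tilde X^TV^T$ of $A$. The same proof therefore shows that the ratio in Theorem~\ref{thm:ls} is optimal in this model, up to a factor $O(\sqrt{\ln\ell})$.

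\section{Appendix}

\subsection{The proof of Lemma~\ref{lem:mask}}\label{sxn:pfmask}

We may assume that $\TN F=1$. Let $H=F^TF$ and $D=\Delta^TH\Delta$, and put $\zeta=\FN{D-\E D}$. The entries of $\Delta$ are independent and centered, and they vanish in the heavy rows. Let $v_{jl}=\E\Delta_{jl}^2$, so that $v_{jl}\le Y_{jl}^2/p$. The matrix $\E D$ is diagonal, with
\[
\E D_{ll}=\sum_jH_{jj}v_{jl}\le(\rho^2/p)\,\|Y^{(l)}\|_2^2 .
\]
The two inequalities of the lemma follow from $\TN D\le\TN{\E D}+\zeta$ and $\tr D\le\tr\E D+\sqrt c\,\zeta$.

It remains to bound $\E[\zeta^2]$. We have $D_{ll'}=\sum_{i,j}H_{ij}\Delta_{il}\Delta_{jl'}$. Distinct monomials in this sum are uncorrelated. Hence
\[
\operatorname{Var}(D_{ll'})=\sum_{i,j}H_{ij}^2v_{il}v_{jl'}\quad(l\ne l'),\qquad
\operatorname{Var}(D_{ll})\le2\sum_{i,j}H_{ij}^2v_{il}v_{jl}+\sum_jH_{jj}^2\,\E\Delta_{jl}^4 .
\]
Let $v_j=\sum_lv_{jl}\le\|Y_{(j)}\|_2^2/p$. We use $2v_iv_j\le v_i^2+v_j^2$, $\sum_iH_{ij}^2\le1$, and $|\Delta_{jl}|\le|Y_{jl}|/p$ to get
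\[
\E[\zeta^2]\le2\sum_{i,j}H_{ij}^2v_iv_j+\sum_{j,l}\E\Delta_{jl}^4
\le\left(2p^{-2}+p^{-4}\right)\sum_{j\ \mathrm{light}}\|Y_{(j)}\|_2^4 .
\]
Since $p\le1$, the lemma follows.

\subsection{The proof of eqn.~(\ref{eqn:moment})}\label{sxn:pfmoment}

Let $a_j=(K^\dagger)^{1/2}v_j$ and $\kappa=1/p-1$. Since $1/(2k)\le p\le1/2$, we have $1\le\kappa\le2k$ and $|\eta_j|\le\kappa$. By~(\ref{eqn:y}), $\hat y=(N_0+N)g$, where
\[
N_0=\sum_ja_jq_j^T,\qquad N=\sum_{j\ \mathrm{light}}N_j,\qquad N_j=\eta_ja_jq_j^T .
\]
The identity $\E[\hat y\hat y^T]=I$ reads
\begin{equation}\label{eqn:iso}
N_0N_0^T+\kappa\sum_{j\ \mathrm{light}}\TN{q_j}^2a_ja_j^T=I .
\end{equation}
In particular, $\kappa\TN{q_j}^2\TN{a_j}^2\le1$ for each light $j$, and so $\FN{N_j}^2\le\kappa\le2k$ always.

Fix a unit vector $w$ in the range of $K$. By~(\ref{eqn:iso}),
\begin{equation}\label{eqn:second}
\FN{N_0}^2+\E\FN N^2\le k,\qquad\TN{N_0^Tw}^2+\E\TN{N^Tw}^2=1 .
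\end{equation}
For any fixed matrix $H$, the Gaussian fourth-moment formula gives
\[
\E\left[\TN{Hg}^2(w^THg)^2\right]=\FN H^2\TN{H^Tw}^2+2\TN{HH^Tw}^2\le3\FN H^2\TN{H^Tw}^2 .
\]
Conditioning on the $\eta_j$, we obtain
\begin{equation}\label{eqn:twelve}
w^T\E\left[(\hat y\hat y^T)^2\right]w\le12\,\E\left[\left(\FN{N_0}^2+\FN N^2\right)\left(\TN{N_0^Tw}^2+\TN{N^Tw}^2\right)\right].
\end{equation}
Only the term $\E[\FN N^2\TN{N^Tw}^2]$ is not a product of expectations. Expand it as a sum over four indices. Since the $N_j$ are independent and centered, a summand vanishes unless its indices are all equal or equal in pairs. By the Cauchy--Schwarz inequality, each of the three pairings contributes at most $\E\FN N^2\cdot\E\TN{N^Tw}^2$. The summands with four equal indices contribute
\[
\sum_j\E\left[\FN{N_j}^2\TN{N_j^Tw}^2\right]\le2k\,\E\TN{N^Tw}^2\le2k .
\]
By~(\ref{eqn:second}), the right-hand side of~(\ref{eqn:twelve}) is therefore at most $12(3k+2k)=60k$.

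\subsection{The proof of Lemma~\ref{lem:V}}\label{sxn:pfV}

Let $G_0\in\{\pm1\}^{n\times k}$ have independent uniform rows $g_1,\ldots,g_n$. For $B\in\R^{\ell\times k}$ and $1\le u\le k$, define $\mathcal H(B,u)$ to be the set of $g\in\{\pm1\}^k$ whose projection onto the span of some $u$ linearly independent rows of $B$ has squared norm greater than $16u\ln\ell$. We first show that few rows of $G_0$ lie in these sets, simultaneously for all $B$.

Let $P$ be an orthogonal projector of rank $u$, let $g$ be a uniform sign vector, and let $z$ be a Gaussian vector. Then
\[
\E\,e^{\TN{Pg}^2/4}=\E\,e^{z^TPg/\sqrt2}\le\E\,e^{\TN{Pz}^2/4}=2^{u/2}.
\]
By Markov's inequality and a union bound over the choice of rows, each set $\mathcal H(B,u)$ has probability at most $\ell^u2^{u/2}\ell^{-4u}\le k^{-2}$.

Write $\operatorname{Gr}(\cdot)$ for the Gram determinant. A vector $g$ lies in $\mathcal H(B,u)$ exactly when
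\[
(k-16u\ln\ell)\operatorname{Gr}(B_T)-\operatorname{Gr}(B_T,g)>0
\]
for some set $B_T$ of $u$ rows of $B$. (Both determinants vanish if these rows are dependent.) The left-hand side is a polynomial of degree at most $2k$ in the $\ell k$ entries of $B$. Any $N\ge\ell k$ such polynomials have at most $(16ekN/(\ell k))^{\ell k}$ sign patterns~\cite{War68,GJ95}. Take $N=2n\ell^k$. Then, as $B$ varies, the sets $\mathcal H(B,u)$ cut out at most
\[
\Phi=\exp\left(O(\ell k(k\ln\ell+\ln n))\right)
\]
subsets of any $2n$ points.

By the Vapnik--Chervonenkis inequality~\cite{VC71}, the probability that some $\mathcal H(B,u)$ has empirical frequency more than $k^{-2}$ above its probability is at most $4k\Phi\exp(-n/(8k^4))$. This is less than $1/4$ when $n\ge C\ell^8$ and $C$ is large enough. Also $\E\FN{G_0^TG_0-nI}^2\le k^2n$, so $G_0^TG_0\succeq(n/2)I$ with probability at least $3/4$. Fix a $G_0$ with both properties. For every $B$, at most $2n/k$ of its rows lie in $\bigcup_u\mathcal H(B,u)$.

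Now let $S\in\R^{n\times\ell}$ and write $P_SG_0=SB$. Row $j$ of $SB$ lies in the span of $\nnz(S_{(j)})$ rows of $B$; let $P_j$ be the projector onto this span. Then
\[
\FN{P_SG_0}^2=\FN{G_0}^2-\FN{G_0-SB}^2\le\sum_j\TN{P_jg_j}^2 .
\]
A row $g_j$ outside $\bigcup_u\mathcal H(B,u)$ contributes at most $16\nnz(S_{(j)})\ln\ell$, and every other row contributes at most $k$. The sum is therefore at most $16\nnz(S)\ln\ell+2n$. The matrix $V=G_0(G_0^TG_0)^{-1/2}$ has orthonormal columns and satisfies $\FN{P_SV}^2\le(2/n)\FN{P_SG_0}^2$, which proves the lemma.

\end{document}
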